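# Scaling for level statistics at the Anderson transition without adjustable parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Vollhardt–Wölfle equation is the stationarity condition of a functional, which we take as the generating function of level correlations. This gives the two-level correlator, the form factor and the number variance for any energy interval, size and disorder, with no fitted constant. The form factor is the tail probability of a compound Poisson process. In the scaling region it becomes the Landau distribution for $d=2$, an Airy integral for $d=3$ and an error function for $d\ge4$. The critical compressibility is $1/3$ for $d=3$ and $1/2$ for $d\ge4$. The first two of these dimensions agree with published numerical data, while $d=5,6$ do not. For $2\le d<4$ the time-averaged form factor obeys a cubic Gell-Mann–Low equation. We show independently that this equation is exact through three loops in $2+\epsilon$ dimensions.

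## 1. Introduction

Level statistics is a standard tool for locating the Anderson transition [1]. Consider a cube of size $L$ with density of states $\nu_F$ and mean level spacing $\Delta=1/\nu_FL^d$. An energy interval $E$ contains on average $s=E/\Delta$ levels. The variance $\sigma_0^2$ of their number grows as $\ln s$ in the Wigner–Dyson limit, equals $s$ in the Poisson limit, and behaves as $\kappa_0s$ at the critical point [2].

Suslov [3] used the self-consistent theory of Vollhardt and Wölfle [4] to obtain, for large $s$ and $2\le d<4$,

$$
\sigma_0^2/s=F_\sigma\!\left(L/\xi s^{1/d}\right), \tag{1}
$$

where $\xi$ is the correlation length. He also found its analogue for $d\ge4$, and estimated all other scaling parameters from the variance. Following Kuchinskii and Sadovskii [5], he inserted the renormalized diffusion coefficient into the two-cooperon diagram of Altshuler and Shklovskii [6]. Higher diagrams were cut off by an artificial attenuation. This left three constants, fixed by the Poisson limit, the metallic asymptotics and the numerical value of $\kappa_0$. The critical statistics was therefore an input.

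Other analytical results cover only parts of the problem. Perturbation theory is known to three loops [7, 8]. At the critical point, $\kappa_0$ has been related to multifractal dimensions [9, 10], and the conjecture $\kappa_0=1-D_1/d$ of [10] has strong numerical support [11]. García-García [12] obtained $\kappa_0=1-2/d$ for all $d>2$ by postulating a diffusion pole $q^d$ at criticality. The scaling function of the coherent forward scattering peak, which is identified with the form factor, has been found numerically and in two asymptotic limits [13]. We know of no calculation of the whole crossover without fitting.

Such a calculation is given below for the orthogonal class with periodic boundary conditions. The two-level correlator is found to be

$$
R(s)=1-{\rm Re}\,\frac{1}{F-i\pi s},\qquad F=\sum_{\bf q}\frac{1}{(1+q^2\xi_{0D}^2)^2}, \tag{2}
$$

where $\xi_{0D}^2=D(\omega)/(-i\omega)$ is taken at $\omega=s\Delta$. In an infinite system with $2\le d<4$, the form factor averaged over a time $t$, denoted $k$, satisfies

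$$
\frac{dk}{d\ln t}=\frac d2\,k\,(1-k)\,(k-\kappa_0),\qquad \kappa_0=1-\frac2d . \tag{3}
$$

Its three fixed points are the Wigner–Dyson, critical and Poisson statistics.

Two assumptions are made. The first is the Vollhardt–Wölfle equation, as in [3]. The second is the form (9) of the generating function, which replaces the attenuation and the three constants. No further approximation enters the two-level statistics. Secs. 5 and 6.3 compare the outcome with the sigma model and establish its accuracy near two dimensions without either assumption.

## 2. Generating Function

We set $\hbar=1$ and use the notation

$$
c=\Delta/\pi,\qquad \tau=t\Delta/2\pi,\qquad \lambda_{\bf q}=D_0q^2,\qquad g_0=\pi\nu_FD_0L^{d-2},
$$

where $D_0$ is the classical diffusion constant. The variable $\gamma=-i\omega$ is continued to ${\rm Re}\,\gamma\ge0$. The ultraviolet cut-off is a lattice of spacing $a$: the vector $\bf q$ takes $M=(L/a)^d$ values, and $q^2$ stands for $2a^{-2}\sum_i(1-\cos q_ia)$.

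The form factor and its Laplace transform are

$$
K(t)=1-\int ds\,[1-R(s)]\,e^{-2\pi is\tau},\qquad \hat K(\gamma)=\int_0^\infty e^{-\gamma t}K(t)\,dt .
$$

The average in (3) is $k=\gamma\hat K(\gamma)$ at $\gamma=1/t$. Fourier inversion gives

$$
1-R=c\,{\rm Re}\left[\frac1\gamma-\hat K\right]_{\gamma=-i\omega},\qquad
\frac{\sigma_0^2}{s}=\frac2\pi\int_0^\infty K\!\left(\frac uE\right)\frac{1-\cos u}{u^2}\,du . \tag{4}
$$

As in [8], we introduce a generating function $\Omega(\gamma)$, which is the free energy of the replica sigma model:

$$
\hat K=-c\,\Omega''(\gamma),\qquad \sigma_0^2=\frac{2}{\pi^2}\,{\rm Re}\,[\Omega(-iE)-\Omega(0)] . \tag{5}
$$

The second relation follows from the first on integrating twice and comparing with (4). A linear function of $\gamma$ with real coefficients can be added to $\Omega$ without changing either relation. The result of [6] corresponds to

$$
\Omega_0=\sum_{\bf q}\ln(\gamma+\lambda_{\bf q}) . \tag{6}
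$$

## 3. Application of Self-Consistent Theory

The Vollhardt–Wölfle equation for a closed sample is

$$
\frac{D_0}{D}=1+c\sum_{\bf q}\frac1{\gamma+Dq^2}. \tag{7}
$$

In terms of $\mu=\gamma D_0/D=D_0/\xi_{0D}^2$ it reads

$$
\gamma=\psi(\mu),\qquad \psi(\mu)=\mu-c\sum_{\bf q}\frac{\mu}{\mu+\lambda_{\bf q}} . \tag{8}
$$

For ${\rm Re}\,\mu\ge0$, the function $\psi(\mu)-\gamma$ differs from $\mu-\gamma-cM$ by at most $c(M-1)$ in modulus. On the imaginary axis $|\mu-\gamma-cM|\ge cM$. By Rouché's theorem, (8) has exactly one root $\mu(\gamma)$ in the right half-plane. This root is simple, analytic in $\gamma$, and real for real $\gamma\ge0$.

Replacing $\gamma$ by $\mu$ in (6) counts self-energy corrections more than once. The remedy is known from the work of Luttinger, Ward and Baym [14]: one adds a term that makes the free energy stationary at the self-consistent solution. The self-energy in (7) does not depend on momentum, so we assume that this term is local:

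$$
\Omega=\sum_{\bf q}\ln(\mu+\lambda_{\bf q})+\frac1c\,U(\mu,\gamma). \tag{9}
$$

The factor $1/c$ is proportional to the volume. The function $U$ is independent of $c$ and of the set $\{\lambda_{\bf q}\}$.

This assumption leaves no freedom. Stationarity and (8) require

$$
\frac{\partial U}{\partial\mu}=-c\sum_{\bf q}\frac1{\mu+\lambda_{\bf q}}=\frac\gamma\mu-1 .
$$

This must hold identically, because every $\mu>\gamma>0$ occurs for some $c$. Agreement with (6) as $c\to0$ requires $U(\gamma,\gamma)=0$. Hence

$$
U=\gamma\ln(\mu/\gamma)-\mu+\gamma . \tag{10}
$$

The same $U$ can be found without invoking stationarity. By dimensional analysis $U=\gamma f(\mu/\gamma)$. Take $d=2$ and keep the leading powers of $\ell=\ln(D_0/\gamma a^2)/4\pi g_0$. Then $\mu=\gamma/(1-\ell)$, and up to a constant $c\Omega=\gamma[\ell/(1-\ell)+f]$. According to (5), $4\pi g_0k$ is the derivative of the square bracket with respect to $\ell$. One-parameter scaling requires $k=1/4\pi g$ with the running conductance $g=g_0(1-\ell)$. The bracket is thus $-\ln(1-\ell)$, which is (10).

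Since $\Omega$ is stationary, only its explicit dependence on $\gamma$ contributes to the first derivative. Thus $c\,\Omega'=\ln(\mu/\gamma)=\ln(D_0/D)$, and

$$
\hat K(\gamma)=\frac{d\ln D}{d\gamma}. \tag{11}
$$

Differentiation of (8) gives $\mu\psi'(\mu)=\gamma+cF$, with $F=\sum_{\bf q}\mu^2/(\mu+\lambda_{\bf q})^2$. Therefore

$$
\frac1\gamma-\hat K=\frac1{\mu\psi'(\mu)}=\frac1{\gamma+cF}, \tag{12}
$$

and (4) yields (2). The approximation used in [3, 5] is $\hat K=cF/\gamma^2$, the first term of the geometric series summed in (12).

Let $\mu=\mu(-iE)$ and $\mu_0=\mu(0)$. Substituting (9) and (10) in (5), and using $1/c=\sum_{\bf q}(\mu_0+\lambda_{\bf q})^{-1}$, we obtain

$$
\sigma_0^2=s\left(1+\frac2\pi\arg\mu\right)+\frac2{\pi^2}\,{\rm Re}\sum_{\bf q}\left[\ln(1+w_{\bf q})-w_{\bf q}\right],\qquad
w_{\bf q}=\frac{\mu-\mu_0}{\mu_0+\lambda_{\bf q}} . \tag{13}
$$

There is no restriction on $s$ here.

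## 4. Solution for the Form Factor

The Laplace transform (12) can be inverted for any sample. Let each mode $\bf q$ generate an independent Poisson sequence of events with rate $c$. To each event attach an independent delay, exponentially distributed with mean $1/\lambda_{\bf q}$. For ${\bf q}=0$ the delay is infinite. Let $Y_t$ be the sum of the delays generated up to time $t$. Then

$$
K(t)={\rm Prob}\,\{Y_t>t\}. \tag{14}
$$

The proof is the classical argument for the busy period of a queue [15], whose equation has the form (8). Put $X_t=t-Y_t$. For ${\rm Re}\,\zeta>0$,

$$
\langle e^{\zeta X_t}\rangle=\exp\left\{\zeta t+ct\sum_{\bf q}\left(\frac{\lambda_{\bf q}}{\lambda_{\bf q}+\zeta}-1\right)\right\}=e^{t\psi(\zeta)} . \tag{15}
$$

Fix a real $\gamma>0$ and define the measure $m(dx)=\int_0^\infty dt\,e^{-\gamma t}\,{\rm Prob}\{X_t\in dx\}$. In the strip $0<{\rm Re}\,\zeta<\mu(\gamma)$ we have ${\rm Re}\,\psi(\zeta)\le\psi({\rm Re}\,\zeta)<\gamma$, so

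$$
\int e^{\zeta x}\,m(dx)=\frac1{\gamma-\psi(\zeta)} .
$$

The right side is rational and vanishes at infinity. The part of $m$ on $x>0$ is therefore determined by the poles to the right of the strip. By Sec. 3 the only such pole is $\mu=\mu(\gamma)$. Thus $m$ has density $e^{-\mu x}/\psi'(\mu)$ on $x>0$, and its mass there is $1/\mu\psi'(\mu)$. Comparison with (12) gives $1-K={\rm Prob}\{X_t>0\}$, which is (14). Equivalently,

$$
1-K(t)=\frac1{2\pi i}\int\frac{d\zeta}{\zeta}\,e^{t\psi(\zeta)}, \tag{16}
$$

where the contour is a vertical line in the right half-plane.

It follows from (14) and (4) that $1-e^{-2\tau}\le K\le1$ and $0<\sigma_0^2\le s$. All delays are proportional to $1/D_0$, so both $K$ and $\sigma_0^2$ increase as $D_0$ decreases at fixed $\nu_F$.

In an infinite system with $d>2$,

$$
\frac{\langle Y_t\rangle}{t}=\frac1{\pi\nu_F}\int\frac{d^dq}{(2\pi)^d}\,\frac1{D_0q^2}.
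$$

The transition of Eq. (7) occurs when this ratio equals one. By the law of large numbers, $K(\infty)=0$ in the metal and $K(\infty)=1$ in the insulator. The Poisson value, imposed in [3], is thus a consequence of the theory.

In a finite sample with $D_0\to\infty$ only the zero mode matters, and

$$
K=1-e^{-2\tau},\qquad \sigma_0^2=s\left(1-\frac2\pi\arctan\pi s\right)+\frac{\ln(1+\pi^2s^2)}{\pi^2}. \tag{17}
$$

For large $s$ this gives $(2/\pi^2)(\ln\pi s+1)$. The exact random matrix result [16] is $(2/\pi^2)(\ln\pi s+1.037)$.

## 5. Comparison with the Diagrammatic Expansion

Let $S_j=\sum_{\bf q}(\gamma+\lambda_{\bf q})^{-j}$ and $\mu=\gamma+\delta$. Expansion of (9) gives

$$
\Omega=\Omega_0+\delta S_1-\frac{\delta^2}{2}S_2-\frac{\delta^2}{2c\gamma}+\frac{\delta^3}{3c\gamma^2}+\dots
$$

By stationarity it is enough to substitute $\delta=c\gamma S_1$:

$$
\Omega=\Omega_0+\frac c2\gamma S_1^2+c^2\left(\frac13\gamma S_1^3-\frac12\gamma^2S_1^2S_2\right)+O(c^3). \tag{18}
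$$

The complete three-loop expression $\Omega_\sigma$ of the sigma model was found by Smith, Lerner and Altshuler, Eq. (21) of [8]. Our $\Omega$ is minus their free energy. In dimensional regularization, where $\sum_{\bf q}1=0$, their result is

$$
\Omega_\sigma=\Omega_0+\frac c2\gamma S_1^2+\frac{c^2}2\left(\gamma S_1^3-\gamma^2S_1^2S_2\right)-\frac{c^2}{16}\sum\frac{v_{12}^2+2v_{12}v_{13}}{P_1P_2P_3P_4}+O(c^3). \tag{19}
$$

Here $P_i=\gamma+D_0q_i^2$ and $v_{ij}=2\gamma+D_0({\bf q}_i+{\bf q}_j)^2$. The sum runs over four momenta that add to zero.

Symmetrization in the momenta turns the numerator into

$$
\tfrac13(v_{12}+v_{13}+v_{14})^2=\tfrac13(P_1+P_2+P_3+P_4+2\gamma)^2 .
$$

We expand the square and sum each term with the denominator:

- A term $P_iP_j$ with $i\ne j$ gives zero.
- A term $P_i$ gives $S_1^3$.
- A term $P_i^2$ gives $-2\gamma S_1^3$, since $P_4$ equals $P_1+P_2+P_3-2\gamma$ up to terms odd in the momenta.

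The sum in (19) is therefore $\frac13(8\gamma S_1^3+4\gamma^2B)$, with $B=\sum(P_1P_2P_3P_4)^{-1}$. Comparison with (18) gives

$$
\Omega_\sigma=\Omega-\frac{c^2\gamma^2}{12}\,B+O(c^3). \tag{20}
$$

So (9) is exact at two loops for every $L$. At three loops it misses one term, which is ultraviolet finite near $d=2$.

As a check, keep only the zero mode. Then $B=\gamma^{-4}$, and the missing term adds $\frac23\tau^3$ to $K$. Together with (17) this gives $2\tau-2\tau^2+2\tau^3$, the expansion of the exact function $2\tau-\tau\ln(1+2\tau)$ [16]. The approximation $\hat K=cF/\gamma^2$ gives only $2\tau$ and fails already at two loops.

## 6. Scaling Relations

### 6.1. Finite systems

Put $Q_{\bf n}=L^2q^2$, which tends to $(2\pi{\bf n})^2$ with integer $\bf n$ as $a/L\to0$. Define

$$
x=g_0-\sum_{{\bf n}\ne0}Q_{\bf n}^{-1},\qquad z=L/\xi_{0D},\qquad p=\gamma/c .
$$

Let $Z_{\bf n}$ be independent random variables. Each is a sum of a Poisson number, with mean $2\tau$, of exponential variables with unit mean. Then (14) and (8) become

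$$
K=1-e^{-2\tau}\,{\rm Prob}\left\{\sum_{{\bf n}\ne0}\frac{Z_{\bf n}-2\tau}{Q_{\bf n}}\le2\tau x\right\}, \tag{21}
$$

$$
p=xz^2-1+\sum_{{\bf n}\ne0}\frac{z^4}{Q_{\bf n}(Q_{\bf n}+z^2)} . \tag{22}
$$

The terms in (21) have zero mean and variance $4\tau/Q_{\bf n}^2$. For $d<4$ the series converges in mean square, and the cut-off can be removed at fixed $x$. The sums in (22) and (13) converge as well.

Hence $K$ depends only on $(\tau,x)$, while $R$ and $\sigma_0^2$ depend only on $(s,x)$. The variance is given by (13) with $\mu\to z^2$ and $\lambda_{\bf q}\to Q_{\bf n}$, where $z$ solves (22) at $p=-i\pi s$.

For $2<d<4$ the correlation length is defined, as in [3], by

$$
g_0-g_c=\pm c_d\left(\frac L\xi\right)^{d-2},\qquad g_c=L^{d-2}\!\int\!\frac{d^dq}{(2\pi)^dq^2},\qquad c_d=\frac{\pi K_d}{2|\sin(\pi d/2)|}.
$$

Here $K_d$ is the area of the unit sphere divided by $(2\pi)^d$. The upper sign refers to the metal throughout. Poisson summation in (8) gives

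$$
p=\pm c_d(L/\xi)^{d-2}z^2+c_dz^d-z^2h(z),\qquad h(z)=\sum_{{\bf m}\ne0}G_z({\bf m}), \tag{23}
$$

where $G_z$ is the Green function of $z^2-\nabla^2$ and $\bf m$ is an integer vector. Comparison with (22) shows that $x$ differs from $g_0-g_c$ by the constant $\lim_{z\to0}[z^{-2}-h(z)]$. One-parameter scaling in $L/\xi$ thus holds for all $s$.

### 6.2. Large energy intervals

Let $s\to\infty$ at fixed $L/\xi s^{1/d}$. Then $z$ is large and $h(z)$ is exponentially small. Since $0\le K\le1$, this limit can be taken under the integral in (4).

After rescaling $\zeta$, the exponent in (16) becomes $yu+u^{d/2}$, with

$$
y=\pm(t/t_\xi)^{1-2/d},\qquad t_\xi=\pi\nu_F\xi^d/c_d .
$$

Thus $1-K$ is the distribution function of a stable law of index $d/2$ [17]. We take $u^{d/2}$ as the integration variable, expand in $y$, and use Hankel's integral for $1/\Gamma$:

$$
K=1-\frac2d\sum_{j=0}^\infty\frac{y^j}{j!\,\Gamma(1-2j/d)} . \tag{24}
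$$

At $y=0$ we get $\kappa_0=1-2/d$. For $d<4$ this is the value proposed on different grounds in [12].

To find the variance, write

$$
\Omega=p\ln(z^2/p)+\kappa_0c_dz^d .
$$

By (23) its derivative is $d\Omega/dp=\ln(z^2/p)$, which agrees with $\ln(\mu/\gamma)$ up to a real constant. At $p=0$ we have $z=0$ in the metal and $z=L/\xi$ in the insulator.

At $p=-i\pi s$, put $z=|z|e^{-i\theta}$, $\epsilon=d-2$ and $r=\cos d\theta/\cos2\theta$. The real and imaginary parts of (23) give

$$
r=\mp\left(\frac{L}{\xi|z|}\right)^\epsilon,\qquad \pi s=c_d|z|^d\,\frac{\sin\epsilon\theta}{\cos2\theta}.
$$

Substitution in (5) gives the function $F_\sigma$ of (1) in elementary parametric form:

$$
\begin{aligned}
\frac{\sigma_0^2}{s}&=1-\frac{4\theta}\pi+\frac{2\kappa_0}\pi\,\frac{\cos2\theta}{\sin\epsilon\theta}\left(\cos d\theta-r_+^{\,d/\epsilon}\right),\\
\frac{L^d}{s\,\xi^d}&=\frac\pi{c_d}\,\frac{\cos2\theta}{\sin\epsilon\theta}\,|r|^{d/\epsilon},
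\end{aligned} \tag{25}
$$

where $r_+=\max(r,0)$. The insulator corresponds to $0<\theta<\pi/2d$ and the metal to $\pi/2d<\theta<\pi/4$. The limit $\theta\to0$ is the Poisson law. The limit $\theta\to\pi/4$ is the Altshuler–Shklovskii law [6] with its correct coefficient,

$$
\sigma_0^2=\frac{K_d}{\pi d\sin(\pi d/4)}\left(\frac{EL^2}{D(0)}\right)^{d/2}.
$$

### 6.3. Gell-Mann–Low equation

By (12), $1-k=d\ln z^2/d\ln p$. Equation (23) with $h=0$ then gives

$$
\rho\equiv\frac k{1-k}=\frac\epsilon2\,\frac{z^\epsilon}{z^\epsilon\pm(L/\xi)^\epsilon},\qquad
\frac{d\rho}{d\ln z^2}=\rho\left(\frac\epsilon2-\rho\right).
$$

Using $dk=(1-k)^2d\rho$ and $d\ln t=-d\ln p$, we arrive at (3).

The accuracy of (3) near two dimensions follows from (20). In an infinite system the missing term equals $-b\gamma\alpha^3/12c$, where

$$
\alpha=\frac{(\gamma/D_0)^{\epsilon/2}}{\pi\nu_FD_0},\qquad b=\int d^dr\,G_1(r)^4 .
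$$

The constant $b$ is finite at $\epsilon=0$. By (5), this term changes $k$ by

$$
\delta k=\frac b8\,\epsilon\left(1+\frac{3\epsilon}2\right)\alpha^3,
$$

which is of fourth order in the joint expansion in $\alpha$ and $\epsilon$.

In minimal subtraction, the beta function of the sigma model has no two-loop or three-loop term [18]. For a suitably normalized renormalized coupling it is $\epsilon\alpha_R-\alpha_R^2+O(\alpha_R^5)$. Equation (7) gives exactly the first two terms, because its only divergence is removed by a shift of $D_0$. The frequency is not renormalized in either theory, and additive counterterms in $\Omega$ are linear in $\gamma$, so they drop out of $k$.

The two theories are therefore renormalized identically through three loops. Their functions $k(\alpha_R,\epsilon)$ differ at fourth order, and their flow functions differ at fifth order. Thus **Eq. (3) holds in the sigma model up to terms of fifth order in $(k,\epsilon)$**, and $\kappa_0=1-2/d+O(\epsilon^4)$. This conclusion does not assume the validity of (7) or (9).

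## 7. Three-Dimensional Case

Here $c_3=1/4\pi$. Differentiate (16) with respect to $y$, take $\sqrt u$ as the variable, and shift it to remove the quadratic term in the exponent. This gives the Airy form of the stable density of index $3/2$ [17]:

$$
K=-2\int_\eta^\infty e^{2u^3/3}\left[{\rm Ai}'(u^2)+u\,{\rm Ai}(u^2)\right]du,\qquad
\eta=\pm\left(\frac t{36\pi^2\nu_F\xi^3}\right)^{1/3}. \tag{26}
$$

The horizontal scale is fixed by transport. In the metal $\xi=1/4\pi^2\nu_FD(0)$, and in the insulator $\xi^2=\lim_{\omega\to0}D(\omega)/(-i\omega)$. Near the transition, (25) gives

$$
\frac{\sigma_0^2}s=\frac13\mp\frac{L}{\pi(4\pi^2s)^{1/3}\,\xi}+\dots \tag{27}
$$

Exactly at the transition we can also find the finite-size term. In this case $h(z)=\sum_{{\bf m}\ne0}e^{-z|{\bf m}|}/4\pi|{\bf m}|$, and integration of $d\Omega/dp=\ln(z^2/p)$ with (23) gives

$$
\Omega=p\ln\frac{z^2}p+p-\frac{z^3}{6\pi}-\frac{H(z)}{2\pi},\qquad
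H(z)=\sum_{{\bf m}\ne0}\frac{(1+z|{\bf m}|)\,e^{-z|{\bf m}|}}{|{\bf m}|^3}.
$$

At $p=0$, the variable $z$ equals the root $z_0\approx1.95$ of $z=4\pi h(z)$. For large $s$,

$$
\sigma_0^2=\frac s3+\frac1{\pi^3}\left[\frac{z_0^3}3+H(z_0)\right]\approx\frac s3+0.21, \tag{28}
$$

with corrections exponentially small in $s^{1/3}$.

In the variables of [13], Eq. (3) reads $d\ln k/d\ln t^{1/3}=\frac92(1-k)(k-\frac13)$. Its limiting forms are $-3/2$ in the metal and $3(1-k)$ in the insulator. These are the two asymptotics given there for the forward scattering peak.

## 8. Two-Dimensional Case

Equations (21) and (22) remain valid, with $x$ linear in $\ln(\xi/L)$. For large $z$, Eq. (23) is replaced by $p=(z^2/4\pi)\ln(z^2\xi^2/L^2)$. The exponent in (16) becomes $Tu\ln u$, where $T=t/4\pi^2\nu_F\xi^2$. Folding the contour onto the negative axis, we obtain

$$
K=\frac1\pi\int_0^\infty\frac{du}u\,u^{-Tu}\sin(\pi Tu). \tag{29}
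$$

This is the tail probability of the Landau distribution at the point $-\ln T$. The variance is the limit $\epsilon\to0$ of (25). With $\phi=2\theta$,

$$
\frac{\sigma_0^2}s=1-\frac{2\phi}\pi+\frac{2\cos\phi}{\pi\phi}\left(\cos\phi-e^{-\phi\tan\phi}\right),\qquad
\frac{L^2}{s\,\xi^2}=4\pi^2\,\frac{\cos\phi}\phi\,e^{-\phi\tan\phi}. \tag{30}
$$

The flow equation is $dk/d\ln t=k^2(1-k)$. By Sec. 6.3, the sigma model corrects it only at order $k^5$.

## 9. Higher Dimensions

For $d\ge4$ the sum $V_L=\sum_{{\bf n}\ne0}Q_{\bf n}^{-2}$ diverges with size. It grows as $\ln(L/a)$ for $d=4$ and as $(L/a)^{d-4}$ for $d>4$.

The $j$-th cumulant of the random sum in (21), for $j\ge2$, is $2\tau\,j!\sum Q_{\bf n}^{-j}=O(V_L)$. After division of that sum by $\sqrt{V_L}$, all cumulants beyond the second tend to zero. The sum becomes Gaussian, and

$$
K=1-\frac12\,e^{-2\tau}\,{\rm erfc}\left(-\tilde x\sqrt{\tau/2}\right),\qquad \tilde x=x/\sqrt{V_L}. \tag{31}
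$$

Let $W$ be the disorder strength. Since $x=g_0-g_c+O(1)$, we have $\tilde x\propto(W_c-W)L^{d/2}$ for $d>4$ and $\tilde x\propto(W_c-W)L^2/\sqrt{\ln(L/a)}$ for $d=4$. These variables agree with those of [3]. At the transition $K=1-\frac12e^{-2\tau}$, so $\kappa_0=1/2$ for every $d\ge4$. For $d>4$ this differs from [12].

The value $1/2$ is also an upper bound that does not depend on the scaling limit. At the transition of an infinite system $c\sum_{\bf q}\lambda_{\bf q}^{-1}=1$, with the sum understood as an integral. For $\gamma>0$, Eqs. (8) and (12) then give

$$
\gamma=c\sum_{\bf q}\frac{\mu^2}{\lambda_{\bf q}(\mu+\lambda_{\bf q})}\ge cF,\qquad k=\frac{cF}{\gamma+cF}\le\frac12 . \tag{32}
$$

This holds at all times, in any dimension $d>2$ and for any form of the cut-off. Within the theory, corrections to scaling cannot raise the critical bulk value above $1/2$.

## 10. Comparison with Numerical Data

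Since $\kappa_0$ is now predicted, published values provide a test.

| $d$ | Theory | Published value | Source |
|---|---|---|---|
| 3 | $1/3$ | $0.28\pm0.03$ | number variance [19], as quoted in [3] |
| 3 | $1/3$ | $0.329\pm0.015$ and $0.342\pm0.01$ | forward scattering contrast [13] |
| 3 | $1/3$ | $0.347\pm0.002$ | $1-D_1/3$, with $D_1$ from [20] |
| 4 | $1/2$ | $0.45$–$0.50$ | number variance [21], as quoted in [3] |
| 5, 6 | $1/2$ | about $0.7$ and $0.8$ | fit $\tanh[0.29(d-2)]$ to the data of [22] |

In three dimensions the prediction lies within the range of the direct estimates and is 4% below the most precise indirect one. In four dimensions it agrees with the quoted range. The data for $d=5,6$ exceed the bound (32). They were obtained on small samples with hard walls. If they persist at larger sizes, (7) and (9) cannot both hold in these dimensions. The approach of [3] could not reveal this conflict, because $\kappa_0$ was fitted there.

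The spacing distribution depends on correlators of all orders, so for it we can offer only a heuristic estimate. We modify the quasi-Gaussian scheme of [2, 3] so that it includes the Poisson limit. Take the probability of finding $N$ levels to be proportional to

$$
\frac{s^N}{N!}\exp\left[-\frac{(N-s)^2}{2\sigma_*^2}\right].
$$

For large $s$, matching the variance gives $1/\sigma_*^2=1/\sigma_0^2-1/s$. The probability of an empty interval is then $e^{-As}$, with

$$
A=\frac12\left(1+\frac s{\sigma_0^2}\right). \tag{33}
$$

The critical values are $A=2$ for $d=3$ and $A=1.5$ for $d=4$. The numerical values, used as inputs in [3], are $1.9$ and $1.4$.

## 11. Conclusion

The Vollhardt–Wölfle equation, completed by the stationary functional (9)–(10), determines the two-level statistics for all sizes, energy intervals and disorder strengths. The Poisson limit, the metallic asymptotics and the critical compressibility, which fixed the three constants in [3], now follow from the theory. The flow equation (3) is a controlled three-loop result near two dimensions.

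Away from that limit the theory is an approximation, with the following limitations.

(a) It inherits the correlation length exponent $\nu=1$ in three dimensions, whereas the numerical value is $1.57$ [23]. Our results do not remove this discrepancy, and the shape of (26) near the transition is subject to it.

(b) Correlations well below the level spacing are described only roughly. Equation (2) gives $R(0)=1-1/F$, which vanishes only in the Wigner–Dyson limit. In that limit the repulsion comes out quadratic, while the exact one is linear.

(c) Mott resonances are absent from (7). In the insulator $K$ therefore approaches one exponentially, and the tail $t^{-1}\ln^2t$ found for $d=3$ in [13] is missed.

(d) Equation (33) is an estimate and is not derived from (9).

The scaling functions (25), (26), (29) and (30) contain no free scale once $\nu_F$ and $D(\omega)$ are measured. They can be compared directly with raw numerical data.
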